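# Exact Classical Simulation of $m$-Party Entanglement Costs $(2d-2+o(1))\,m\log m$ Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $m$ parties, each given a measurement on a $d$-dimensional system, who use classical communication to produce outcomes with exactly the distribution that these measurements would have on a given entangled state. For fixed $d$, the best known upper bound on the expected communication for general states is $O(m^2)$, while the GHZ state is known to need about $m\log m$ bits. We show that the hardest state costs $(2d-2)m\log m\pm O(m\log\log m)$ bits. The upper bound applies a dyadic decomposition to the superlevel sets of the Born probability. It covers all states and measurements and uses no shared randomness. The lower bound holds for a pure state and projective measurements, even with unlimited interaction and shared randomness. We also show that almost every pure state is within a factor of $2+o(1)$ of the hardest.

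## I. Introduction

Suppose that $m$ parties agree on a quantum state $\rho$ on $(\mathbb C^d)^{\otimes m}$. Party $i$ then receives a description of a measurement (POVM) $\{E_{i,x}\}_x$ with finitely many outcomes, which the others do not see. The parties hold no quantum systems. They exchange classical bits, after which party $i$ outputs $X_i$. The simulation is *exact* if, for every choice of measurements,
$$
\mathsf P\{X_1=x_1,\ldots,X_m=x_m\}=\operatorname{tr}\big[\rho\,(E_{1,x_1}\otimes\cdots\otimes E_{m,x_m})\big].
$$
Let $W$ be the transcript and $L(W)$ its length. Let $L^*(\rho)$ be the infimum, over exact protocols, of the supremum of $\mathsf E[L(W)]$ over the measurements, and let $L^*(m,d)=\sup_\rho L^*(\rho)$. How fast does $L^*(m,d)$ grow with the number of parties?

Two special cases are easy.

1. If $\rho$ is a mixture of product states, the parties select a product state with shared randomness and sample their outcomes locally. No communication is needed.
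2. If every measurement comes from a known list of $N$ orthonormal bases, each party can name its basis to a leader, who samples all the outcomes. This takes $m\log N+O(m\log d)$ bits.

The first method fails in general by Bell's theorem [3]. The second does not extend directly to a continuum of measurements, since rounding a measurement changes the distribution.

The two-party problem has been studied extensively. Brassard, Cleve and Tapp [4] and Steiner [5] showed that a Bell pair can be simulated with finite communication, and Toner and Bacon [6] reduced the cost for projective measurements to one bit. Massar, Bacon, Cerf and Cleve [7] simulated arbitrary measurements in dimension $d$ with $O(d\log d)$ expected bits. Castellano, Sekatski and Brunner [8] recently attained this order with one-way communication. Expected length is the appropriate measure in general, since de Gois, Santos and Vieira [9] showed that no finite message alphabet suffices when $d\ge4$.

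Less is known for many parties. Building on Buhrman, van Dam, Høyer and Tapp [10], Broadbent, Chouha and Tapp [11] proved that the $m$-qubit GHZ state requires $m\log m-2m$ bits in the worst case. Brassard, Devroye and Gravel simulated this state with $O(m^2)$ expected bits [12]. They later extended the $O(m^2)$ bound to all states, provided that the dimensions and the numbers of outcomes are bounded [13]. Their method approximates each of exponentially many probabilities to exponentially small additive error, so each party sends $\Theta(m)$ bits. To our knowledge, the order of growth for general states has remained undetermined between $m\log m$ and $m^2$.

We determine both the order and the leading constant. For every fixed $d\ge2$,
$$
L^*(m,d)=(2d-2)\,m\log m\pm O(m\log\log m). \tag{1}
$$

The upper bound uses the idea behind the remote generation scheme of Li and El Gamal [1] (see also [2]). They draw a point under the graph of a density and describe only the largest dyadic cube that contains the point and lies in the corresponding superlevel set. The expected cost is governed by the mass that the superlevel sets lose under erosion by small cubes. We apply this decomposition to the Born probability, viewed as a function of the $m$ outcome vectors. A cube is a product set, so each party can describe its own side of it. The main estimate is that cubes of side $\epsilon$ lose total mass $O(m\epsilon)$, whatever the state and however many outcomes there are.

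For the lower bound, we construct a state for which the strategy in the second special case is essentially optimal for $N$ as large as $(m/\operatorname{polylog}m)^{2d-2}$.

Two consequences illustrate the results.

**Application 1 (Qubits).** Arbitrary measurements on any $m$-qubit state can be simulated with $(2+o(1))m\log m$ expected bits, in place of the $O(m^2)$ of [13]. Some states need this many bits, which is twice the lower bound of [11].

**Application 2 (Typical states).** With probability tending to one, a uniformly random pure state costs between $(d-1-o(1))m\log m$ and $(2d-2+o(1))m\log m$ bits. The order $m\log m$ is therefore typical and is not a special feature of the GHZ state.

Section II presents the scheme and bounds its expected length. Section III proves a lower bound for a family of random states that includes the uniformly random one. Section IV selects a member of this family that matches the upper bound. Two lemmas are proved in the Appendix.

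### A. Notation

Logarithms and entropies are in base 2. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. For nonzero vectors $u,u'$, the sine of the angle between them is
$$
\delta(u,u')=\min_{\lambda\in\mathbb C}\frac{\|u'-\lambda u\|}{\|u'\|}=\Big(1-\frac{|\langle u,u'\rangle|^2}{\|u\|^2\|u'\|^2}\Big)^{1/2}.
$$
It equals the operator norm distance between the two rank-one projectors, and $1-\delta^2$ is multiplicative under tensor products. Complex Gaussians are circularly symmetric.

In a protocol, the parties write bits on a public blackboard. The bits written so far and the shared randomness $S$ determine who writes next and when the protocol stops. Each party also has private randomness, and local computation is unrestricted. Our lower bounds hold in this model. Our scheme needs less: it has no shared randomness, and all messages travel between a leader and one party. The leader has no measurement input, so any party can play this role.

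## II. Dyadic Simulation Scheme

Each party may split its POVM elements into rank-one terms and merge the outcomes at the end. We therefore assume that party $i$ has elements $w_{i,b}\Pi_{i,b}$, where $w_{i,b}>0$ and $\Pi_{i,b}$ is a rank-one projector. Then
$$
\sum_b w_{i,b}\Pi_{i,b}=I,\qquad \sum_b w_{i,b}=d. \tag{2}
$$
For $\mathbf b=(b_1,\ldots,b_m)$, let $\mu(\mathbf b)=\prod_i w_{i,b_i}$ and $\Pi_{\mathbf b}=(\Pi_{1,b_1},\ldots,\Pi_{m,b_m})$. The target distribution is $\mu(\mathbf b)f(\Pi_{\mathbf b})$, where
$$
f(\Pi_1,\ldots,\Pi_m)=\operatorname{tr}[\rho\,(\Pi_1\otimes\cdots\otimes\Pi_m)].
$$
Thus $f$ is a density known to the leader, and $\mu$ is a product measure whose factors are known to the individual parties.

**Definition 1 (Dyadic cells and cubes).** Given the projector onto $\phi\in\mathbb C^d$, let $j$ be the first index maximizing $|\phi_j|$, and regard $(\phi_l/\phi_j)_{l\ne j}$ as a point of $[-1,1]^{2d-2}$. The *level-$k$ cell* of the projector consists of all projectors with the same $j$ whose point lies in the same dyadic subcube of side $2^{-k}$. A *level-$k$ cube* is a product of $m$ level-$k$ cells. We write $C_k(\mathbf b)$ for the one containing $\Pi_{\mathbf b}$.

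A level-$k$ cell is described by $\lceil\log d\rceil+(2d-2)(k+1)$ bits, and each further level takes $2d-2$ bits. The representatives $\phi/\phi_j$ have norm at least one, so a cell has diameter at most
$$
\epsilon_k=\sqrt{2d}\;2^{-k}
$$
in operator norm. Fix a projector $\Pi_c$ in each nonempty cell $c$.

We use the following two-party result as a subroutine.

**Teleportation protocol** [7, Theorem 3]. *If a sender knows a pure state in dimension $2^n$ and a receiver knows a POVM, then the receiver can sample the outcome exactly with fewer than $(3n+6)2^n+2$ expected bits of two-way communication and no shared randomness.*

By padding the dimension and sampling an eigenvector, the same task costs $O(d\log d)$ expected bits for any density matrix in dimension $d$.

Set
$$
k_0=\big\lceil\log(4md\sqrt{2d}\,\log m)\big\rceil,\qquad \epsilon=\epsilon_{k_0},\qquad G_c=\Pi_c+\epsilon I .
$$
If $c$ is the level-$k_0$ cell of $\Pi_{i,b}$, then
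$$
\Pi_{i,b}\preceq G_c\preceq \Pi_{i,b}+2\epsilon I. \tag{3}
$$
By (2) and (3), the operators $F_{i,b}=w_{i,b}G_c/(1+2d\epsilon)$ sum over $b$ to at most $I$. Party $i$ completes them to a POVM by adding an outcome called *failure*.

**Dyadic simulation scheme.** The following pass is repeated until it accepts.

1. *Proposal.* For $i=1,\ldots,m$, the leader, who has received cells $c_1,\ldots,c_{i-1}$, computes the density matrix $\sigma_i$ defined by
$$
\operatorname{tr}(\sigma_iA)=\frac{\operatorname{tr}[\rho\,(G_{c_1}\otimes\cdots\otimes G_{c_{i-1}}\otimes A\otimes I)]}{\operatorname{tr}[\rho\,(G_{c_1}\otimes\cdots\otimes G_{c_{i-1}}\otimes I\otimes I)]}.
$$
Using the teleportation protocol, party $i$ samples the outcome of its completed POVM on $\sigma_i$. On failure the pass rejects. Otherwise the party obtains $b_i$ and sends the level-$k_0$ cell $c_i$ of $\Pi_{i,b_i}$.
2. *Height.* The leader draws $Z$ uniformly from $[0,g(\mathbf b)]$, where $g(\mathbf b)=\operatorname{tr}[\rho\,(G_{c_1}\otimes\cdots\otimes G_{c_m})]$.
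3. *Decomposition.* For $k=k_0,k_0+1,\ldots$, the leader examines $C=C_k(\mathbf b)$. The pass accepts if $\inf_C f>Z$ and rejects if $\sup_Cf<Z$. Otherwise every party sends the next level of its cell.

On acceptance, party $i$ outputs $b_i$.

**Example 1.** For qubits, a cell is a square in one of two charts of the Bloch sphere. Each party first sends $2\log m+2\log\log m+O(1)$ bits, and then two bits per refinement. We show below that a pass has at most two refinements on average.

Step 3 locates $\Pi_{\mathbf b}$ in the dyadic decomposition of the superlevel set $\{f>Z\}$ or of its complement. The next lemma bounds the mass left undecided at level $k$. It plays the role of the erosion entropy bound in [1].

**Lemma 1.** *For every state, all measurements and every $k$,*
$$
\sum_{\mathbf b}\mu(\mathbf b)\Big(\sup_{C_k(\mathbf b)}f-\inf_{C_k(\mathbf b)}f\Big)\le 2\big((1+d\epsilon_k)^m-1\big).
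$$

*Proof.* Write $\Pi_{\mathbf b}=(\Pi_1,\ldots,\Pi_m)$. Any point of $C_k(\mathbf b)$ has the form $(\Pi_i+H_i)_i$ with $H_i$ Hermitian and $\|H_i\|\le\epsilon_k$. For every set $U$ of parties,
$$
\pm\bigotimes_{i\in U}H_i\otimes\bigotimes_{i\notin U}\Pi_i\ \preceq\ \bigotimes_{i\in U}(\epsilon_kI)\otimes\bigotimes_{i\notin U}\Pi_i .
$$
Summing over nonempty $U$ and taking the trace against $\rho$ gives
$$
\big|f((\Pi_i+H_i)_i)-f(\Pi_{\mathbf b})\big|\le \operatorname{tr}\Big[\rho\bigotimes_i(\Pi_i+\epsilon_kI)\Big]-f(\Pi_{\mathbf b}).
$$
By (2), $\sum_bw_{i,b}(\Pi_{i,b}+\epsilon_kI)=(1+d\epsilon_k)I$. Hence the right-hand side, summed against $\mu$, equals $(1+d\epsilon_k)^m-1$. ∎

**Theorem 1.** *For all $m,d\ge2$, every state and all measurements, the dyadic simulation scheme is exact and*
$$
\mathsf E[L(W)]\le(2d-2)\,m\log m+O\big(dm\log(d\log m)\big),
$$
*where the implied constant is absolute.*

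The leading term corresponds to describing one point of complex projective space per party, which has $2d-2$ real coordinates, to precision $1/m$. Only the leader needs to know $\rho$, and the bound does not depend on the number of outcomes.

*Proof of Theorem 1.* Let $\kappa=(1+2d\epsilon)^m$. Since $md\epsilon\le1/(4\log m)$, we have $\kappa\le1+1/\log m$.

The conditional probabilities in Step 1 telescope, so the step produces $\mathbf b$ with probability $\mu(\mathbf b)g(\mathbf b)/\kappa$. Thus $(\mathbf b,Z)$ has density $\mu(\mathbf b)/\kappa$ on $\{0\le z\le g(\mathbf b)\}$. By Lemma 1, the probability that a pass reaches Step 3 and is undecided at level $k\ge k_0$ is at most
$$
2\big((1+d\epsilon_k)^m-1\big)\le4md\epsilon_k\le2^{-(k-k_0)}.
$$
A pass therefore ends almost surely, and its expected number of refinements is at most 2.

Up to a null event, Step 3 accepts exactly when $Z<f(\Pi_{\mathbf b})$. By (3), $f(\Pi_{\mathbf b})\le g(\mathbf b)$. Hence a pass accepts $\mathbf b$ with probability $\mu(\mathbf b)f(\Pi_{\mathbf b})/\kappa$. This proves exactness, and shows that the number of passes is geometric with mean $\kappa$.

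In one pass, the expected communication with each party is $O(d\log d)$ for teleportation, $(2d-2)k_0+O(d)$ for the first cell, and $O(d)$ for refinements and control messages. Since $k_0=\log m+O(\log(d\log m))$, a pass costs at most $(2d-2)m\log m+O(dm\log(d\log m))$ expected bits. By Wald's identity the total is at most $\kappa$ times this amount, which gives the stated bound. ∎

Deciding a rejection test from successively finer approximations is also the method of [7], [12] and [13]. Our scheme differs from [13] in two respects.

- Lemma 1 controls the total undecided mass through operator inequalities. There is no need to approximate each probability to exponentially small error.
- Each party describes only the outcome it has drawn. Describing a whole orthonormal basis would take $d^2-d$ real coordinates in place of $2d-2$.

## III. Lower Bound for Random States

From now on $d$ is fixed and $m$ is sufficiently large. We will choose a finite list of measurements for which the transcript must reveal almost every party's input.

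The argument follows the corruption method [14], [15]. Given the transcript, the outcomes are independent. If many of them are still uncertain, they range over a large product set. We show that such a set contains an outcome of extremely small amplitude, which the protocol would then produce too often. In the GHZ bounds [10], [11], this role is played by outcomes of probability zero, found by additive combinatorics.

**Lemma 2.** *For $0<\Delta<1$ there are $N=\lceil d^{-2}\Delta^{-(2d-2)}\rceil$ orthonormal bases of $\mathbb C^d$ whose $dN$ vectors are pairwise at $\delta$-distance at least $\Delta$.*

*Proof.* A uniformly random unit vector is at distance less than $\Delta$ from a given vector with probability $\Delta^{2d-2}$. Suppose that $j<N$ bases have been chosen. A uniformly random basis conflicts with them with probability at most $d^2j\Delta^{2d-2}<1$, so another basis can be added. ∎

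Fix such bases for some $\Delta\ge1/m$, and let $\mathcal V$ be the set of their vectors. Then $|\mathcal V|\le m^{2d}$. A vector in $\mathcal V$ specifies both a measurement and its outcome. For a tuple $\phi$ of vectors, write $\phi^\otimes$ for their tensor product. Let
$$
R=\lceil\log^2m\rceil,\qquad K=R^{11},\qquad t=\lfloor m/R^{12}\rfloor,\qquad \ell=R^9,\qquad s=10\,\ell t .
$$
Divide the parties into $K$ *blocks* whose sizes differ by at most one.

**Definition 2 (Amplifier).** Consider a block of $n$ parties and a linear map $J:(\mathbb C^d)^{\otimes n}\to\mathbb C^R$. Let $v(u)=(u,Ju)$, and abbreviate $v(\phi^\otimes)$ to $v(\phi)$.

A point $\phi\in\mathcal V^n$ is *good* if, for every $\phi'\in\mathcal V^n$ differing from $\phi$ in at least $t$ coordinates, some $\phi''\in\prod_i\{\phi_i,\phi_i'\}$ satisfies
$$
\delta\big(v(\phi),v(\phi'')\big)\ge R^{-4}.
$$
The map $J$ is an *amplifier* if $\|v(\phi)\|\le m$ for all $\phi\in\mathcal V^n$ and at most a fraction $m^{-4}$ of the points are not good.

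Suppose that each block has an amplifier, with associated maps $v_1,\ldots,v_K$. Let $V=v_1\otimes\cdots\otimes v_K$, let $\Xi$ be a standard complex Gaussian vector in the target space of $V$, and define the unnormalized random state
$$
\Psi=V^\dagger\Xi .
$$
For $\phi\in\mathcal V^m$, the normalized amplitude
$$
a(\phi)=\frac{\langle\Psi,\phi^\otimes\rangle}{\|V\phi^\otimes\|}=\frac{\langle\Xi,V\phi^\otimes\rangle}{\|V\phi^\otimes\|}
$$
is a standard complex Gaussian. Call $\phi$ good if its restriction to every block is good. Define the set of near-zeros
$$
\mathcal Z=\{\phi\in\mathcal V^m:\ |a(\phi)|^2\le2^{-0.9s}\}.
$$

A *test cube* is a set $\prod_iQ_i\subseteq\mathcal V^m$ in which $10\ell$ of the blocks each contain exactly $t$ parties with $|Q_i|=2$, and all other $Q_i$ are singletons. It has $2^s$ points.

**Lemma 3.** *With probability $1-o(1)$ over $\Xi$, every test cube that contains a good point meets $\mathcal Z$.*

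Appendix A contains the proof. The lemma yields the following bound.

**Theorem 2.** *With probability $1-o(1)$ over $\Xi$, the following implication holds. If $\|\Psi\|^2\ge\frac12\mathsf E\|\Psi\|^2$, then every protocol that simulates the $N$ bases on $\Psi/\|\Psi\|$ with total variation error at most $2^{-m/\log^5m}$ satisfies*
$$
\mathsf E[L(W)]\ge m\log N-2m
$$
*when the parties' bases are chosen independently and uniformly.*

*Proof.* We first show that the true outcome is usually good and is very rarely a near-zero. With uniform bases, the outcome vectors have distribution
$$
p(\phi)=N^{-m}|\langle\Psi,\phi^\otimes\rangle|^2/\|\Psi\|^2 .
$$
Let $q(\phi)$ be the probability distribution proportional to $\|V\phi^\otimes\|^2$. Since $\mathsf E\|\Psi\|^2=N^{-m}\sum_\phi\|V\phi^\otimes\|^2$, the hypothesis on $\|\Psi\|$ gives $p(\phi)\le2q(\phi)|a(\phi)|^2$.

The distribution $q$ is a product over blocks, and $1\le\|v_k(\cdot)\|^2\le m^2$ on each block. Hence $q(\text{not good})\le Km^{-2}$. A standard complex Gaussian satisfies $\mathsf P\{|a|^2\le y\}\le y$. Therefore
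$$
\mathsf E\sum_{\phi\text{ not good}}q(\phi)|a(\phi)|^2\le Km^{-2},\qquad \mathsf E\sum_{\phi\in\mathcal Z}q(\phi)|a(\phi)|^2\le2^{-1.8s}.
$$
By Markov's inequality, with probability $1-o(1)$ these sums are at most $1/m$ and $2^{-1.5s}$, respectively. Fix a value of $\Xi$ for which these two bounds, the hypothesis on $\|\Psi\|$ and the conclusion of Lemma 3 all hold.

Let $B=(B_1,\ldots,B_m)$ be the bases and $\Phi\in\mathcal V^m$ the outcome vectors produced by the protocol. Since $s\le10m/\log^6m$, the permitted error is at most $2^{-2s}$. Hence
$$
\mathsf P\{\Phi\text{ not good}\}\le 3/m,\qquad \mathsf P\{\Phi\in\mathcal Z\}\le3\cdot2^{-1.5s}. \tag{4}
$$

Given $S$, the probability of a transcript is a product of factors, each depending on one party's input and private randomness. Since the inputs are independent, $\Phi_1,\ldots,\Phi_m$ are conditionally independent given $(W,S)$. Let $\Phi'$ be a conditionally independent copy of $\Phi$ given $(W,S)$, and put
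$$
Q=\prod_i\{\Phi_i,\Phi_i'\},\qquad D=|\{i:\Phi_i\ne\Phi_i'\}| .
$$
Exchanging $\Phi_i$ with $\Phi_i'$ for any set of indices preserves the joint law. So $\Phi$ is uniform on $Q$ given $Q$.

Suppose that $D\ge2m/R$. Then at least $10\ell$ blocks contain at least $t$ indices with $\Phi_i\neq\Phi_i'$, because otherwise
$$
D<Kt+10\ell\cdot\frac{2m}{K}\le\frac mR+\frac{20m}{R^2}\le\frac{2m}R .
$$
Choose $t$ such indices in each of $10\ell$ such blocks, by a rule depending only on $Q$. Let $Q'\subseteq Q$ be the test cube through $\Phi$ in which these indices vary. Given $Q$ and $Q'$, the point $\Phi$ is uniform on the $2^s$ points of $Q'$. If $\Phi$ is good, then $Q'$ meets $\mathcal Z$ by Lemma 3. Consequently
$$
\mathsf P\{\Phi\in\mathcal Z\}\ge2^{-s}\,\mathsf P\{D\ge2m/R,\ \Phi\text{ good}\}.
$$
Combining this with (4),
$$
\mathsf E[D]\le\frac{2m}R+m\Big(\frac3m+3\cdot2^{-s/2}\Big)\le\frac{2m}R+4 .
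$$

Now $\Phi_i-(W,S)-\Phi_i'$ is a Markov chain and $B_i$ is a function of $\Phi_i$. By Fano's inequality,
$$
H(B\mid W,S)\le\sum_iH(\Phi_i\mid\Phi_i')\le m+\mathsf E[D]\log|\mathcal V|\le2m .
$$
Given $S$, the transcripts form a prefix-free set, and $B$ is independent of $S$. Therefore
$$
\mathsf E[L(W)]\ge H(W\mid S)\ge I(B;W\mid S)\ge m\log N-2m. \qquad ∎
$$

The simplest amplifier is the zero map, and it gives the uniformly random state.

**Corollary 1.** *With probability $1-o(1)$, a uniformly random pure state $\rho$ on $(\mathbb C^d)^{\otimes m}$ satisfies*
$$
L^*(\rho)\ge(d-1)\,m\log m-O(m\log\log m).
$$

*Proof.* Take $\Delta=t^{-1/2}$ and $J=0$. If $\phi$ and $\phi'$ differ in at least $t$ coordinates, then $1-\delta^2(v(\phi),v(\phi'))\le(1-1/t)^t\le1/e$. So every point is good, and $J$ is an amplifier. The map $V$ is an isometry, so $\Psi$ is a standard complex Gaussian vector. Its direction is uniform, and $\|\Psi\|^2\ge\frac12\mathsf E\|\Psi\|^2$ with probability $1-o(1)$ by Chebyshev's inequality. Apply Theorem 2 with $\log N\ge(d-1)\log t-2\log d$. ∎

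## IV. Matching Lower Bound

Corollary 1 loses a factor of two because $t$ displacements of size $\Delta$ move a product vector by only about $\Delta\sqrt t$: they point in orthogonal directions. After a random projection to $\mathbb C^R$, a suitable subset of the displacements points in a common direction and adds up to about $\Delta t$, within a polylogarithmic factor. This allows bases that are much closer together.

**Lemma 4.** *If $\Delta=1/t$, then every block has an amplifier.*

Appendix B contains the proof.

**Theorem 3.** *For fixed $d\ge2$ and all sufficiently large $m$, there are a pure state on $(\mathbb C^d)^{\otimes m}$ and a list of at most $m^{2d}$ orthonormal bases with the following property. Every protocol that simulates these measurements with total variation error at most $2^{-m/\log^5m}$ has, on some input,*
$$
\mathsf E[L(W)]\ge(2d-2)\,m\log m-O(m\log\log m).
$$
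*In particular, together with Theorem 1, this establishes (1).*

*Proof.* Take $\Delta=1/t$ and the amplifiers of Lemma 4. The variable $\|\Psi\|^2$ is a nonnegative linear combination of independent unit exponentials, so $\mathsf E\|\Psi\|^4\le2(\mathsf E\|\Psi\|^2)^2$. By the Paley–Zygmund inequality, $\|\Psi\|^2\ge\frac12\mathsf E\|\Psi\|^2$ with probability at least $1/8$. Hence the lower bound of Theorem 2 holds for some value of $\Xi$. Finally,
$$
\log N\ge(2d-2)\log t-2\log d,\qquad \log t=\log m-O(\log\log m). \qquad ∎
$$

The hard state is obtained by a probabilistic construction. We do not determine the second-order term in (1), or the exact leading constant for a uniformly random state.

## Appendix

### A. Proof of Lemma 3

Fix a test cube $Q$ containing a good point. Whether a point is good does not depend on $\Xi$. We use $\ell$ of the $10\ell$ nontrivial blocks of $Q$ to produce many nearly independent trials, and the remaining blocks to give each trial a chance of a near-zero.

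*The trials.* By Definition 2, each of the $\ell$ chosen blocks has two configurations, both allowed by $Q$, whose images under $v_k$ are at distance at least $R^{-4}$. A word $y\in\{0,1\}^\ell$ selects one configuration in each of these blocks. Let $u_y$ be the normalized tensor product of their images.

By the Gilbert–Varshamov bound, there are at least $2^{\ell/6}\ge m^7$ words with pairwise Hamming distance at least $\ell/4$. Keep $m^7$ of them. For distinct words,
$$
|\langle u_y,u_{y'}\rangle|\le(1-R^{-8})^{\ell/8}\le e^{-R/8}.
$$
Their Gram matrix $\Gamma$ therefore satisfies $\|\Gamma-I\|\le m^7e^{-R/8}\le\gamma$, where $\gamma=m^{-3}$.

*The remaining blocks.* Let $\mathcal X$ be the set of configurations that $Q$ allows on all other blocks. Then $|\mathcal X|=2^{9\ell t}=\eta^{-2}$, where $\eta^2=2^{-0.9s}$. For $x\in\mathcal X$, let $h_x$ be the normalized tensor product of the corresponding images, and let $\Lambda$ be the Gram matrix of these vectors.

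Distinct configurations $\phi,\phi'$ of one block satisfy
$$
\|v(\phi')-\lambda v(\phi)\|\ge\|\phi'^\otimes-\lambda\phi^\otimes\|\ge\Delta
$$
for all $\lambda$, and $\|v(\phi')\|\le m$. Hence
$$
\delta(h_x,h_{x'})\ge\Delta/m\ge m^{-2}\qquad(x\ne x'). \tag{5}
$$

*Decoupling.* The amplitudes $a(y,x)=\langle\Xi,u_y\otimes h_x\rangle$ form a Gaussian array with covariance $\Gamma\otimes\Lambda$. Since $\Gamma\succeq(1-\gamma)I$, this array has the law of
$$
\sqrt{1-\gamma}\;\xi_y(x)+\beta_y(x).
$$
Here the $\xi_y$ are independent Gaussian vectors with covariance $\Lambda$, and $\beta$ is an independent Gaussian array with covariance $(\Gamma-(1-\gamma)I)\otimes\Lambda$. Each entry of $\beta$ has variance $\gamma$. So $\max|\beta_y(x)|\le1$ except with probability at most $m^72^me^{-m^3}$. Condition on a value of $\beta$ with this property. The trials $y$ are now independent.

*One trial.* Fix $y$, and let $Y$ be the number of $x\in\mathcal X$ with $|a(y,x)|\le\eta$. On the disc of radius $\eta$, the density of each $a(y,x)$ lies between $e^{-5}/\pi$ and $2/\pi$. By (5), the joint density of two distinct amplitudes is at most $2m^4/\pi^2$. Since $|\mathcal X|\eta^2=1$,
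$$
\mathsf E[Y]\ge e^{-5},\qquad \mathsf E[Y^2]\le2+2m^4\le4m^4 .
$$
By the Cauchy–Schwarz inequality, $\mathsf P\{Y>0\}\ge e^{-10}/(4m^4)$.

It follows that $Q$ misses $\mathcal Z$ with probability at most
$$
m^72^me^{-m^3}+\exp(-e^{-10}m^3/4).
$$
There are at most $|\mathcal V|^{2m}\le m^{4dm}$ test cubes, and a union bound completes the proof. ∎

### B. Proof of Lemma 4

Let $J$ have independent complex Gaussian entries of variance $1/R$. For a unit vector $u$, the variable $R\|Ju\|^2$ is a sum of $R$ unit exponentials. The Chernoff bound gives
$$
\mathsf P\{\|Ju\|^2>y\}\le2^Re^{-Ry/2}\le e^{-Ry/4}\qquad(y\ge4). \tag{6}
$$
A union bound over the at most $m^{2dm}$ points shows that, with probability $1-o(1)$, we have $\|v(\phi)\|\le m$ for all $\phi\in\mathcal V^n$.

Fix $\phi\in\mathcal V^n$. Extend each $\phi_i$ to an orthonormal basis $e_{i,0}=\phi_i,e_{i,1},\ldots,e_{i,d-1}$. For $\alpha\in\{0,\ldots,d-1\}^n$, let $e_\alpha=\bigotimes_ie_{i,\alpha_i}$, and let $|\alpha|$ be the number of nonzero entries of $\alpha$. Consider two properties.

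(a) $\|Je_\alpha\|\le2^{|\alpha|+1}$ for every $\alpha$.

(b) For every $i$ and every $z\perp\phi_i$, the vector $u$ obtained from $\phi^\otimes$ by replacing $\phi_i$ with $z$ satisfies $\|Ju\|\ge\|z\|/2$.

By (6), property (a) fails with probability at most $\sum_{k\ge0}(dm)^ke^{-R4^k}\le2e^{-R}$.

For (b), consider the Gram matrix of the $d-1$ vectors $Je_\alpha$ for which $\alpha$ is nonzero exactly at position $i$. Each of its entries is an average of $R$ independent subexponential variables. By Bernstein's inequality, all entries are within $1/(2d)$ of those of the identity, except with probability $e^{-\Omega(R)}$. In that case the Gram matrix is at least $I/2$, which gives (b) for this $i$.

Since $R\ge\log^2m$, the probability that (a) or (b) fails at $\phi$ is at most $m^{-5}$. By Markov's inequality, with probability at least $1-1/m$ both hold at all but a fraction $m^{-4}$ of the points. It remains to show that (a) and (b) make $\phi$ good.

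Let $\phi'$ differ from $\phi$ on a set $U_0$ of at least $t$ coordinates, and put $\theta=R^{-2}$.

*Case 1: $\delta(\phi_i,\phi_i')\ge\theta$ for some $i$.* Obtain $\phi''$ from $\phi$ by changing only this coordinate. By (a), $\|v(\phi'')\|\le1+4\sqrt d\le5\sqrt d$. Also, $\|v(\phi'')-\lambda v(\phi)\|\ge\|\phi''^\otimes-\lambda\phi^\otimes\|\ge\theta$ for all $\lambda$. Hence
$$
\delta(v(\phi),v(\phi''))\ge\frac{\theta}{5\sqrt d}\ge R^{-4}.
$$

*Case 2: $\delta(\phi_i,\phi_i')<\theta$ for all $i$.* For $i\in U_0$, the vector $\phi_i'$ is proportional to $\phi_i+z_i$, where $z_i\perp\phi_i$ and $\Delta\le\|z_i\|\le2\theta$. Since $\sum_{i\in U_0}\|z_i\|\ge t\Delta=1$, there is a set $U_1\subseteq U_0$ with
$$
\theta\le\sum_{i\in U_1}\|z_i\|\le3\theta .
$$
For $U\subseteq U_1$, let $z_U$ be obtained from $\phi^\otimes$ by replacing $\phi_i$ with $z_i$ for all $i\in U$. By (b), $\sum_{i\in U_1}\|Jz_{\{i\}}\|\ge\theta/2$.

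In one of the $2R$ real coordinates of $\mathbb C^R$, the absolute values of the entries of these vectors sum to at least $\theta/(4R)$. Entries of one sign account for at least half of this sum. So some $U_2\subseteq U_1$ satisfies
$$
\Big\|\sum_{i\in U_2}Jz_{\{i\}}\Big\|\ge\frac{\theta}{8R}. \tag{7}
$$
Obtain $\phi''$ from $\phi$ by changing the coordinates in $U_2$. Then $\phi''^\otimes$ is proportional to $\phi^\otimes+u$, where
$$
u=\sum_{\emptyset\ne U\subseteq U_2}z_U,\qquad u\perp\phi^\otimes,\qquad\|u\|\le e^{3\theta}-1\le1 .
$$

Expanding each $z_i$ in the chosen basis and using (a) gives $\|Jz_U\|\le2\prod_{i\in U}(2\sqrt d\,\|z_i\|)$. With $\tau=6\sqrt d\,\theta$, the terms with $|U|=k$ therefore contribute at most $2\tau^k/k!$ to $\|Ju\|$. The terms with $k\ge2$ contribute at most $2\tau^2=72d\theta^2$ in total. Together with (7), this gives, for large $m$,
$$
\frac{\theta}{16R}\le\|Ju\|\le1 .
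$$

Let $v''=v(\phi^\otimes+u)$. Since $\|J\phi^\otimes\|\le2$ by (a), we have $\|v''\|\le5$. For any $\lambda$,
$$
v''-\lambda v(\phi)=\big((1-\lambda)\phi^\otimes+u,\ (1-\lambda)J\phi^\otimes+Ju\big).
$$
The first component has norm at least $|1-\lambda|$, and the second has norm at least $\|Ju\|-2|1-\lambda|$. Hence $\|Ju\|\le3\|v''-\lambda v(\phi)\|$, and
$$
\delta\big(v(\phi),v(\phi'')\big)\ge\frac{\|Ju\|}{15}\ge\frac{1}{240R^3}\ge R^{-4}.
$$
In both cases $\phi$ is good, so $J$ is an amplifier with probability $1-o(1)$. ∎
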